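\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Ric}{Ric}
\newcommand{\R}{\mathbb{R}}
\newcommand{\II}{\mathrm{II}}

\title{Flatness, Minimality and Uniqueness of Equilibrium: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $E(r)$ be the equilibrium manifold of a smooth pure exchange economy with
total resources $r$, with its induced Euclidean metric. Loi and Matta proved that
if $E(r)$ is flat, then equilibrium prices are constant, so that flatness is
equivalent to uniqueness of equilibrium. First, we prove this theorem in a few
lines, for all numbers of commodities and consumers. The proof needs neither a
parametrization of $E(r)$ nor their tangential lemma. It rests on the fact that
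$E(r)$ and the space of endowments have the same dimension. Second, we shorten
their proof that a minimal $E(r)$ has constant prices, and remove its restriction
to two commodities.
\end{abstract}

\section{Introduction}

In the approach to general equilibrium that grew out of the work of Debreu
\cite{Debreu1970} and Balasko \cite{Balasko1988}, the pairs formed by an economy
and one of its equilibrium prices are the points of a smooth manifold. When total
resources $r$ are fixed, this manifold $E(r)$ lies in a Euclidean space and
inherits a Riemannian metric. One can then ask which economic properties are
visible in that metric.

Uniqueness of equilibrium is such a property. Most sufficient conditions for
uniqueness restrict preferences or endowments; see the survey of Toda and Walsh
\cite{TodaWalsh2024}. The geometric conditions start instead from a theorem of
Balasko \cite[Theorem 7.3.9]{Balasko1988}: if all economies with resources $r$
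have a unique equilibrium, then they all have the same equilibrium price. In that
case $E(r)$ is an affine space, and so it is both flat and minimal. The problem is
to reverse these implications.

For flatness, this was done by Loi and Matta \cite{LoiMatta2018} with two
commodities, and by Loi, Matta and Uccheddu \cite{LoiMattaUccheddu2023} with two
consumers. The general case is the main theorem of Loi and Matta
\cite{LoiMatta2026}, the work closest to this note. Their proof parametrizes
$E(r)$ over the manifold of price--income equilibria and applies the Gauss
equation to the coordinate fields. This leaves open the possibility that all the
num\'eraire directions are tangent to $E(r)$. A separate tangential lemma deals
with that case, through three comparisons of coordinates and a rank argument for
an auxiliary matrix.

For minimality, the converse was conjectured in \cite{LoiMatta2019} and, in terms
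of entropy, in \cite{LoiMatta2021}. These papers prove it for two consumers, and
for two commodities when the Gauss map is constant outside a compact set. The last
hypothesis is removed in \cite[Theorem 2]{LoiMatta2026}. To our knowledge, the case
of at least three commodities and at least three consumers has remained open.

Our first aim is a simpler proof of the flatness theorem. A tangent space of $E(r)$
has the same dimension as the space of endowments. Therefore, if it contains a
direction in which prices change, it must miss an endowment direction. These two
directions give a plane of negative curvature at once. The use of the Gauss
equation along straight lines is classical for ruled submanifolds, and we take its
application to $E(r)$ from \cite{LoiMatta2026}. What is new is the dimension count,
which makes the price--income manifold, the parametrization and the tangential
lemma unnecessary.

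Our second aim is to prove the minimality theorem for any number of commodities.
The idea of exploiting parity in the endowment variables comes from
\cite{LoiMatta2026}. We apply it to the Laplacian of one income function at two
points, which avoids inverting the metric. This shows that the price vector has
constant length, and a harmonic map into Euclidean space with constant length is
constant.

Section~\ref{sec:setup} fixes the notation. Section~\ref{sec:flat} contains the
flatness theorem and the equivalence with uniqueness. Section~\ref{sec:minimal},
on which the earlier sections do not depend, treats minimality.

\section{Budget-neutral transfers on the equilibrium manifold}\label{sec:setup}

There are $L\geq2$ commodities and $M\geq2$ consumers, with demand functions $f_i$
satisfying the standard smoothness assumptions of \cite[Chapter 2]{Balasko1988}.
Put $q=L-1$ and $n=M-1$. Commodity $L$ is the num\'eraire, so that prices have the
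form $\bar p=(p,1)$ with $p\in\R^q_{++}$. As in \cite{LoiMatta2026}, the last
consumer owns what the others leave of the total resources $r$. An economy is thus
a point
\[
\omega=(\omega_1,\ldots,\omega_n)\in V=(\R^L)^n,
\]
with no sign restriction, and consumer $i\leq n$ has income
$w_i=\bar p\cdot\omega_i$. The equilibrium manifold $E(r)$ is the set of pairs
$(p,\omega)\in\R^q_{++}\times V$ such that
\begin{equation}\label{eq:equilibrium}
\sum_{i=1}^n f_i(\bar p,w_i)+f_M\Bigl(\bar p,\ \bar p\cdot r-\sum_{i=1}^n w_i\Bigr)=r.
\end{equation}
It is a smooth submanifold diffeomorphic to $\R^{Ln}$
\cite[Corollary 5.2.5]{Balasko1988}. In particular it is connected, and
\begin{equation}\label{eq:dimension}
\dim E(r)=\dim V.
\end{equation}
We give $E(r)$ the metric induced by the Euclidean space $\R^q\times V$, and we
identify $V$ with the subspace $\{0\}\times V$.

Let $e_{i,l}\in V$ be the unit vector of consumer $i$ and commodity $l$. For
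$i\leq n$ and $a\leq q$, consider the vector field
\[
X_{i,a}=e_{i,a}-p_a\,e_{i,L}.
\]
It describes a transfer in which consumer $i$ receives one unit of commodity $a$
and pays for it in num\'eraire. Prices and incomes do not change along its integral
lines, and \eqref{eq:equilibrium} involves only prices and incomes. Hence $X_{i,a}$
is tangent to $E(r)$. Its Euclidean derivative in a direction $Y$ is
\begin{equation}\label{eq:derivative}
D_YX_{i,a}=-dp_a(Y)\,e_{i,L}.
\end{equation}

Finally, write $v^\perp$ for the component of a vector $v$ normal to $E(r)$, and
$\II(X,Y)=(D_YX)^\perp$ for the second fundamental form. The Gauss equation
\cite[Chapter 6]{Carmo1992} reads
\begin{equation}\label{eq:gauss}
\langle R(X,Y)Y,X\rangle=\langle\II(X,X),\II(Y,Y)\rangle-|\II(X,Y)|^2.
\end{equation}
For orthonormal $X,Y$, the left side is the sectional curvature of their span.

\section{Flatness and constancy of prices}\label{sec:flat}

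The last assertion of the following theorem is \cite[Theorem 1]{LoiMatta2026}.

\begin{theorem}\label{thm:flat}
At every point of $E(r)$ where $dp\neq0$, some tangent plane has negative
sectional curvature. In particular, if $E(r)$ is flat, then $p$ is locally
constant.
\end{theorem}

\begin{proof}
Let $T$ be the tangent space at such a point, and choose $Y\in T$ and $a$ with
$dp_a(Y)\neq0$. Then $T\not\subset V$. Since $\dim T=\dim V$, also
$V\not\subset T$. But $V$ is spanned by the tangent vectors $X_{j,b}$ together with
$e_{1,L},\ldots,e_{n,L}$, so $e_{i,L}^\perp\neq0$ for some $i$. Put $X=X_{i,a}$. By
\eqref{eq:derivative}, $\II(X,X)=0$ and $\II(X,Y)=-dp_a(Y)\,e_{i,L}^\perp$. The
Gauss equation gives
\begin{equation}\label{eq:negative}
\langle R(X,Y)Y,X\rangle=-dp_a(Y)^2\,|e_{i,L}^\perp|^2<0.\qedhere
\end{equation}
\end{proof}

The equivalence with uniqueness follows. The implication from (3) to (2) below is
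Balasko's \cite[Theorem 7.3.9]{Balasko1988}; we include a proof for completeness.

\begin{corollary}\label{cor:flat}
The following are equivalent:
\begin{enumerate}
\item[(1)] $E(r)$ is flat;
\item[(2)] $E(r)=\{p\}\times V$ for some price $p$;
\item[(3)] each economy with total resources $r$ has exactly one normalized
equilibrium price.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (2) implies (1) and (3). Conversely, it suffices to show that each of (1)
and (3) makes $p$ constant. Indeed, $E(r)$ is then closed in $\{p\}\times V$ by
\eqref{eq:equilibrium} and open in it by \eqref{eq:dimension}, which gives (2).

Under (1), $p$ is constant by Theorem~\ref{thm:flat} and connectedness. Under (3),
suppose that $(p,\omega)$ and $(p',\omega')$ are equilibria with $p\neq p'$. The
vectors $(p,1)$ and $(p',1)$ are linearly independent, so there are
$\eta_1,\ldots,\eta_n\in\R^L$ with
\[
(p,1)\cdot\eta_i=(p,1)\cdot\omega_i,\qquad (p',1)\cdot\eta_i=(p',1)\cdot\omega'_i.
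\]
By \eqref{eq:equilibrium}, both $p$ and $p'$ are equilibrium prices of the economy
$\eta$, contrary to (3).
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:flat} is pointwise, so it applies to any open part
of $E(r)$, such as the part with positive endowments. It is also valid for any
constant inner product on $\R^q\times V$, including the one obtained by keeping
the coordinates of the last consumer.
\end{remark}

\begin{remark}
The dimension count has an exact form. Let $\nabla$ be the gradient on $E(r)$ and
put $\|dp\|^2=\sum_a|\nabla p_a|^2$. Then
\[
\sum_{i,a}\Ric(X_{i,a},X_{i,a})=-\frac{\|dp\|^4}{1+|p|^2}.
\]
To see this, note that the equality in \eqref{eq:negative} holds for all $i$, $a$
and $Y$. Summing it over $i$, $a$ and an orthonormal basis of vectors $Y$ shows that
the left side equals $-\|dp\|^2\sum_i|e_{i,L}^\perp|^2$. The orthogonal projection
onto the normal space has trace $q$, of which the price axes contribute
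$q-\|dp\|^2$. Since $e_{i,a}^\perp=p_ae_{i,L}^\perp$, it follows that
$\|dp\|^2=\sum_{i,l}|e_{i,l}^\perp|^2=(1+|p|^2)\sum_i|e_{i,L}^\perp|^2$.
\end{remark}

\section{Minimality and constancy of prices for arbitrary
\texorpdfstring{$L$}{L}}\label{sec:minimal}

Let $\nabla$ and $\Delta$ be the gradient and the Laplacian of $E(r)$. Recall that
a submanifold of Euclidean space is minimal, that is, has zero mean curvature,
exactly when the ambient coordinates restrict to harmonic functions on it
\cite[Chapter 1]{ColdingMinicozzi2011}.

Write $\omega_i=(\alpha_i,z_i)\in\R^q\times\R$, so that
$w_i=p\cdot\alpha_i+z_i$. The solutions $(p,w_1,\ldots,w_n)$ of
\eqref{eq:equilibrium} form a smooth $n$-dimensional submanifold
$B\subset\R^q\times\R^n$, the price--income manifold
\cite[Corollary 5.2.4]{Balasko1988}. Thus
\begin{equation}\label{eq:bundle}
E(r)=\{(p,\omega):(p,w)\in B\}.
\end{equation}
The map $(p,\omega)\mapsto(p,w)$ is a submersion of $E(r)$ onto $B$. Each fibre has
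the $\alpha_i$ as free coordinates, and its tangent spaces are spanned by the
$X_{i,a}$. We regard functions on $B$ as functions on $E(r)$ as well.

\begin{theorem}\label{thm:minimal}
For all $L,M\geq2$, if $E(r)$ is minimal, then $p$ is locally constant.
\end{theorem}

\begin{proof}
Put $\phi=|p|^2/2$. It suffices to show that $d\phi=0$ on $B$, because the $p_a$ are
harmonic and we then have
\[
0=\Delta\phi=\sum_a|\nabla p_a|^2.
\]
Fix $\beta\in B$. We may suppose that $dp_a\neq0$ at $\beta$ for some $a$.

\smallskip
\emph{Step 1: we may assume that $dw_1=0$ at $\beta$.} The $n+1$ covectors
$dp_a,dw_1,\ldots,dw_n$ on $T_\beta B$ are linearly dependent. Since $dp_a\neq0$,
there is a relation $c\,dp_a+\sum_jy_j\,dw_j=0$ with $|y|=1$. Choose an orthogonal
matrix $O$ with first row $y$. Replace each $\omega_i$ by $\sum_jO_{ij}\omega_j$,
and then add $c$ to the $a$-th coordinate of $\alpha_1$. This rigid motion fixes
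$p$ and acts on $(p,w)$ by a linear isomorphism. It therefore preserves minimality
and the form \eqref{eq:bundle}, which is all that we use below. The new $w_1$ is
$c\,p_a+\sum_jy_jw_j$, whose differential vanishes at $\beta$.

Let $x_+$ and $x_-$ be the points over $\beta$ with $\alpha_1=p$ and $\alpha_1=-p$,
respectively, and with $\alpha_i=0$ for $i\geq2$.

\smallskip
\emph{Step 2: $\Delta w_1$ has the same value at $x_+$ and $x_-$.} Put
$\rho=1+|p|^2$. A tangent vector $Y$ orthogonal to the fibre satisfies
\begin{equation}\label{eq:horizontal}
d\alpha_i(Y)=dz_i(Y)\,p,\qquad\text{hence}\qquad
dw_i(Y)=\alpha_i\cdot dp(Y)+\rho\,dz_i(Y).
\end{equation}
Consequently
\[
|Y|^2=|dp(Y)|^2+\rho\sum_i dz_i(Y)^2
=|dp(Y)|^2+\frac1\rho\sum_i\bigl(dw_i(Y)-\alpha_i\cdot dp(Y)\bigr)^2.
\]
These vectors $Y$ project isomorphically onto $T_\beta B$, so the last expression
defines an inner product $g$ on $T_\beta B$. As $dw_1=0$ at $\beta$, the points
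$x_+$ and $x_-$ give the same $g$. Let $t_1,\ldots,t_n$ be local coordinates on
$B$. Their gradients are orthogonal to the fibre, so
$\langle\nabla t_k,\nabla t_l\rangle=g^{kl}$. By the chain rule, and again because
$dw_1=0$ at $\beta$, at both points we have
\[
\Delta w_1=\sum_{k,l}g^{kl}\,\frac{\partial^2w_1}{\partial t_k\partial t_l}(\beta).
\]

\smallskip
\emph{Step 3: the two values have opposite signs.} The vectors $\nabla p_b$ and
$\nabla\phi=\sum_bp_b\nabla p_b$ are orthogonal to the fibre. Since
$w_1=p\cdot\alpha_1+z_1$ and all ambient coordinates are harmonic, the first
equation in \eqref{eq:horizontal} gives
\[
\Delta w_1=2\sum_b d\alpha_1^b(\nabla p_b)=2\,dz_1(\nabla\phi).
\]
At $x_\pm$ we have $\alpha_1\cdot dp=\pm d\phi$. The second equation in
\eqref{eq:horizontal}, with $i=1$ and $Y=\nabla\phi$, therefore reads
$0=\pm|\nabla\phi|^2+\rho\,dz_1(\nabla\phi)$. Thus
\[
\Delta w_1(x_\pm)=\mp\frac2\rho\,|\nabla\phi(x_\pm)|^2.
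\]
By Step 2 both values are zero, and so $d\phi=0$ at $\beta$.
\end{proof}

\begin{corollary}\label{cor:minimal}
For all $L,M\geq2$, the manifold $E(r)$ is minimal if and only if each economy with
total resources $r$ has exactly one normalized equilibrium price.
\end{corollary}

\begin{proof}
If $E(r)$ is minimal, then $p$ is constant by Theorem~\ref{thm:minimal} and
connectedness, so $E(r)=\{p\}\times V$ as in the proof of
Corollary~\ref{cor:flat}. Conversely, uniqueness makes $E(r)$ an affine space by
that corollary.
\end{proof}

\begin{remark}
Theorem~\ref{thm:minimal} also holds for an open part of $E(r)$. Over a fixed point
of $B$, the mean curvature vector is a rational function of $\alpha$. If it
vanishes on an open subset of $E(r)$, it therefore vanishes on every fibre that
meets this subset, and the proof applies with $B$ replaced by an open part of $B$.
\end{remark}

\begin{remark}
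Corollary~\ref{cor:minimal} is the conjecture of \cite{LoiMatta2019}. Under the
uniform distribution, the minimal entropy property of \cite{LoiMatta2021} implies
minimality of $E(r)$ and is implied by uniqueness, as shown there. Hence the
entropy form of the conjecture also holds for all $L$ and $M$.
\end{remark}

\end{document}
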